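# Integrability and the matrix ansatz for Markov processes with boundaries. Existence and limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study what Yang–Baxter integrability implies for the stationary state of a one-dimensional Markov process with boundaries. We prove that it always gives a matrix ansatz: when the stationary state is unique, the Zamolodchikov and Ghoshal–Zamolodchikov relations have a non-vanishing solution. It also gives local conserved charges, with no crossing assumption. We then give two conditions under which the ansatz is efficient, and show that integrability alone is not enough. The stationary state of any nearest-neighbour probabilistic cellular automaton occurs inside that of an integrable exclusion process. As a result, integrable stationary states can require exponentially large matrices even approximately, their weights can be PSPACE-hard, and the existence of an efficient ansatz is undecidable.

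## Introduction

The stationary state of a driven system coupled to two reservoirs is rarely known. The main exceptions are the exclusion processes solved by the matrix ansatz [1, 2], where the weight of a configuration is a product of matrices (see [3] for a review). Such an ansatz exists for every nearest-neighbour process [4], but the matrices of that general construction are exponentially large. The real question is when they can be taken small.

The best known solved processes are integrable in the sense of Sklyanin [5]. Sasamoto and Wadati [6] recognised the Zamolodchikov algebra (ZF) in their bulk relations. Crampe, Ragoucy and Vanicat [7] added the Ghoshal–Zamolodchikov (GZ) relations [8] at the boundaries, and proposed this as a general route from integrability to an efficient ansatz. The method has since solved two-species and discrete-time models [9, 10, 11], and a parallel approach uses Koornwinder polynomials [12, 13]. These works treat particular $R$-matrices. Three general questions come out of [7]:

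1. Do the ZF and GZ relations always have a non-vanishing solution?
2. Can commuting charges be constructed for an open chain when crossing unitarity fails, as it does for the totally asymmetric process (TASEP)?
3. Does integrability make the stationary state efficiently computable, and how many generators are needed?

We answer the first two questions positively, for arbitrary $R$- and $K$-matrices (Theorems 1 and 2). For the third, we identify the number of generators with the degree of a denominator, and give a sufficient condition for efficiency (Theorem 3). We then prove that efficiency fails in general (Theorems 4 and 5). The connections are as follows:

$$
\begin{array}{ccccc}
\text{integrability}&\longrightarrow&\text{scattering matrices}&\longrightarrow&\text{ZF–GZ ansatz, local charges}\\[2pt]
\text{any automaton}&\longrightarrow&\text{integrable process}&\longrightarrow&\text{no efficient ansatz in general.}
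\end{array}
$$

Several ingredients are borrowed. The commuting scattering matrices are Cherednik's [14]. Exchange equations have been deduced from the uniqueness of an eigenvector for particular models, for instance in [15, 12]. Building a representation from the stationary states themselves is the idea of [4]. Coloured particles that keep their order appear in the XXC models [16, 17]. Running a circuit along a randomly growing interface is a known device for asynchronous automata [18] and in Hamiltonian complexity [19]. What we add on this last point is that an arbitrary scattering of colours is compatible with the Yang–Baxter equation and with both reflection equations.

Section 1 fixes the definitions. Section 2 contains the two existence theorems, and section 3 treats truncation. Section 4 constructs the integrable processes attached to automata, and section 5 draws the consequences.

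## 1. Markov matrix, integrability and matrix ansatz

### 1.1 Markov process

Each of $L$ sites has $N$ states, which form a basis of $\mathcal H=\mathbb C^N$. The Markov matrix is

$$
M_L=B_1+\sum_{y=1}^{L-1}w_y+\overline B_L ,
$$

where $w_y$ is a fixed operator $w$ acting on sites $y,y+1$. The off-diagonal entries of $B,w,\overline B$ are non-negative. All three are annihilated by $\langle1|$, the row vector with all entries equal to 1. We use the assumption

**(U)** For every $L\ge1$, $M_L$ has a unique stationary probability vector $|\mathcal S_L\rangle$.

Cutting the lattice after site $k$ turns a function $X$ on configurations into a matrix, with rows indexed by the left part and columns by the right part. The *bond dimension* $D(X)$ is the largest rank of these matrices. It is the least size of matrices, possibly site-dependent, that represent $X$ as a matrix product between two vectors. We write $D_L=D(\mathcal S_L)$. The process has an *efficient ansatz* if $D_L$ is bounded by a polynomial in $L$.

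### 1.2 Yang–Baxter and reflection equations

We use an additive spectral parameter and the braid form $\check R=PR$, where $P$ is the permutation operator. The process is *integrable* if there are matrices, analytic near $u=0$,

$$
\check R(u)=1+uw+\dots,\qquad K(u)=1+2uB+\dots,\qquad \overline K(u)=1+2u\overline B+\dots
$$

with the following properties. Each of them, say $X$, satisfies unitarity $X(u)X(-u)=1$ and the Markovian property $\langle1|X(u)=\langle1|$. Moreover

$$
\check R_1(u)\check R_2(u+v)\check R_1(v)=\check R_2(v)\check R_1(u+v)\check R_2(u),\tag{1.1}
$$

$$
\check R(u-v)\,X(u)\,\check R(u+v)\,X(v)=X(v)\,\check R(u+v)\,X(u)\,\check R(u-v)\tag{1.2}
$$

for $X=K\otimes1$ and $X=1\otimes\overline K$. These are conditions of [7, section 2], where $\overline K$ has the opposite argument. Crossing unitarity is not assumed.

### 1.3 ZF and GZ relations

Let $A(u)$ be a formal power series with coefficients in $\mathcal H\otimes\operatorname{End}\mathcal F$, for some vector space $\mathcal F$. The relations are

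$$
\check R(u-v)\,A(u)\otimes A(v)=A(v)\otimes A(u),\tag{1.3}
$$

$$
\langle\!\langle W|\big(K(u)A(-u)-A(u)\big)=0,\qquad \big(\overline K(u)A(u)-A(-u)\big)|V\rangle\!\rangle=0.\tag{1.4}
$$

A *ZF–GZ ansatz* is a solution with $\langle\!\langle W|C^L|V\rangle\!\rangle\ne0$ for all $L\geq0$, where $C=\langle1|A(0)$. It defines the vectors

$$
\Phi_L(\theta)=\langle\!\langle W|A(\theta_1)\otimes\dots\otimes A(\theta_L)|V\rangle\!\rangle .
$$

Let $s_0$ change the sign of $\theta_1$, let $s_L$ change the sign of $\theta_L$, and let $s_i$ exchange $\theta_i$ and $\theta_{i+1}$ for $0<i<L$. Then (1.3) and (1.4) imply the *exchange equations*

$$
\Phi_L(s_i\theta)=c_i(\theta)\,\Phi_L(\theta),\qquad 0\le i\le L,\tag{1.5}
$$

where $c_0=K_1(-\theta_1)$, $c_L=\overline K_L(\theta_L)$, and $c_i=\check R_i(\theta_i-\theta_{i+1})$ otherwise.

### 1.4 Example: the ASEP

In the asymmetric simple exclusion process (ASEP), particles jump right at rate 1 and left at rate $q\in[0,1)$. They enter on the left at rate $\alpha>0$ and leave on the right at rate $\beta>0$. With $x=e^{-(1-q)u}$, the matrices of [7, section 2.4] at $\gamma=\delta=0$ read

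$$
\check R=1+\frac{1-x}{1-qx}\,w,\quad K=1+\frac{1-x^2}{\alpha+(1-q-\alpha)x}\,B,\quad \overline K=1+\frac{1-x^2}{\beta+(1-q-\beta)x}\,\overline B.\tag{1.6}
$$

A ZF–GZ ansatz is given by [1, 2, 7]

$$
A=\begin{pmatrix}x+e\\ x^{-1}+d\end{pmatrix},\quad de-q\,ed=1-q,\quad \langle\!\langle W|e=\tfrac{1-q-\alpha}{\alpha}\langle\!\langle W|,\quad d|V\rangle\!\rangle=\tfrac{1-q-\beta}{\beta}|V\rangle\!\rangle.\tag{1.7}
$$

For $\alpha=\beta=(1-q)/2$ one can take $e=d=1$, and the stationary state is uniform.

## 2. Scattering matrices

### 2.1 Definition

Let $\Gamma$ be the affine Weyl group of type $C_L$, with generators $s_0,\dots,s_L$. It acts on $\theta$ by the signed permutations above. Unitarity, (1.1), (1.2) and locality are exactly the Coxeter relations for the $c_i$. Hence there are matrices $c(g,\theta)$, $g\in\Gamma$, with

$$
c(s_i,\theta)=c_i(\theta),\qquad c(gh,\theta)=c(g,h\theta)\,c(h,\theta).
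$$

The translations of $\Gamma$ are generated by the commuting elements

$$
t_1=s_0s_1\cdots s_{L-1}s_Ls_{L-1}\cdots s_1,\qquad t_{i+1}=s_it_is_i .
$$

They fix $\theta$, so the *scattering matrices* $S_i(\theta)=c(t_i,\theta)$ commute. If $(g\theta)_j=\pm\theta_i$ identically, then $gt_ig^{-1}=t_j^{\pm1}$, and

$$
c(g,\theta)\,S_i(\theta)\,c(g,\theta)^{-1}=S_j(g\theta)^{\pm1}.\tag{2.1}
$$

Explicitly,

$$
S_1=K_1(\theta_1)\,\check R_1(\theta_1+\theta_2)\cdots\check R_{L-1}(\theta_1+\theta_L)\,\overline K_L(\theta_1)\,\check R_{L-1}(\theta_1-\theta_L)\cdots\check R_1(\theta_1-\theta_2).
$$

At $\theta_1=0$ this product collapses to 1 by unitarity. Its linear term is $2\theta_1M_L$. Therefore

$$
S_1(\theta)=1+2\theta_1M(\theta),\qquad M(0)=M_L,\qquad \langle1|M(\theta)=0,\tag{2.2}
$$

with $M(\theta)$ analytic near 0. By (2.1), $S_i=1$ whenever $\theta_i=0$.

### 2.2 Existence of the matrix ansatz

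**Theorem 1.** *Consider an integrable process satisfying (U).*

*(a) For each $L$, the equations (1.5) have a unique solution $\Psi_L$, analytic near 0, with $\langle1|\Psi_L=1$. It satisfies $\Psi_L(0)=|\mathcal S_L\rangle$. The formal power series solutions are the vectors $Z\Psi_L$, with $Z$ a scalar series invariant under signed permutations.*

*(b) Choose such series $Z_L$ with $Z_L(0)\ne0$, for instance $Z_L=1$. Then there is a ZF–GZ ansatz with $\Phi_L=Z_L\Psi_L$ for all $L$.*

Thus the boundary vectors always exist. The relations also determine all words of a given length, up to their normalisation.

*Proof.* (a) Let $\mathcal K=\ker\langle1|$. By (2.2), $M(\theta)$ maps the whole space into $\mathcal K$. By (U), the kernel of $M(0)$ is spanned by $|\mathcal S_L\rangle\notin\mathcal K$. So $M(\theta)$ is invertible on $\mathcal K$ near $\theta=0$, and its kernel is spanned by

$$
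\Psi_L(\theta)=|\mathcal S_L\rangle-\big(M(\theta)|_{\mathcal K}\big)^{-1}M(\theta)|\mathcal S_L\rangle .\tag{2.3}
$$

This vector is analytic and normalised. The same description of the kernel holds over formal power series.

Take $\theta$ small with all coordinates non-zero. The fixed space of $S_1(\theta)$ is then the line spanned by $\Psi_L(\theta)$. Each $S_i$ commutes with $S_1$ and preserves $\langle1|$, so it fixes $\Psi_L(\theta)$. By (2.1), the vector $c_j(\theta)\Psi_L(\theta)$ is fixed by $S_1(s_j\theta)$. It is normalised, hence equal to $\Psi_L(s_j\theta)$. This proves (1.5) for such $\theta$, and for all small $\theta$ by continuity.

Conversely, any solution $\Phi$ of (1.5) is fixed by $S_1$. Thus $M(\theta)\Phi=0$ and $\Phi=Z\Psi_L$. Applying $\langle1|$ to (1.5) shows that $Z$ is invariant.

(b) Consider the free algebra generated by the components of the coefficients of $A(u)$. Define a linear form $\omega$ on it by $\omega(1)=1$ and

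$$
\omega\big(A(\theta_1)\otimes\dots\otimes A(\theta_L)\big)=Z_L(\theta)\Psi_L(\theta).
$$

The equations (1.5) with $0<i<L$ say that $\omega$ vanishes on the ideal generated by (1.3). So $\omega$ is defined on the quotient algebra $\mathcal A$.

Let $\mathcal F$ be the quotient of $\mathcal A$ by the left ideal generated by the coefficients of $\overline K(u)A(u)-A(-u)$. Let $|V\rangle\!\rangle$ be the class of 1. Equation (1.5) with $i=L$ says that $\omega$ descends to a linear form $\langle\!\langle W|$ on $\mathcal F$. Equation (1.5) with $i=0$ is the left GZ relation. Finally, $\langle\!\langle W|C^L|V\rangle\!\rangle=Z_L(0)\ne0$. ∎

When Sklyanin's inhomogeneous transfer matrix $t(u)$ exists, $t(\theta_1)$ is proportional to $S_1$ [7, section 5.1]. The proof then shows that $\Psi_L$ is an eigenvector of $t(u)$ for every $u$. No model-dependent interpolation is needed.

### 2.3 Conserved charges without crossing

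**Theorem 2.** *Every integrable process has commuting operators $Q_1=M_L,\ Q_2,\dots,Q_L$, where $Q_k$ is a sum of terms acting on at most $2k$ consecutive sites. Up to terms near the two ends and terms acting on fewer sites,*

$$
Q_k=\frac1{2k-1}\sum_y\,[w_y,[w_{y+1},\dots[w_{y+2k-3},w_{y+2k-2}]\dots]].
$$

*Proof.* The matrices $\ell_i=\log S_i/(2\theta_i)$ are analytic near 0 and commute. Set

$$
Q_k(\theta)=\sum_{i=1}^k\frac{\ell_i(\theta)}{\prod_{j\le k,\ j\ne i}(\theta_i^2-\theta_j^2)} .\tag{2.4}
$$

We first show that the poles cancel. By (2.1), conjugation by $c(g,\theta)$ sends $\ell_i(\theta)$ to $\ell_j(g\theta)$, for either sign. When $\theta_1=\theta_2$ we have $c_1=1$, so $\ell_1=\ell_2$. A suitable $g$ maps any hyperplane $\theta_i=\pm\theta_j$ to this one. Hence $\ell_i=\ell_j$ on $\theta_i=\pm\theta_j$, and (2.4) is analytic. The operators $Q_k=Q_k(0)$ commute, and $Q_1=M_L$ by (2.2).

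To compute $Q_k$, replace each $\log S_i$ in (2.4) by its homogeneous part of degree $2k-1$. The result is constant in $\theta$, so we may take $\theta_j=0$ for $j>k$. By the Baker–Campbell–Hausdorff formula, this homogeneous part is a sum of nested commutators of at most $2k-1$ operators on one site or two adjacent sites. Each non-zero commutator acts on at most $2k$ consecutive sites.

The terms involving only the bonds $y\ge k$ are those of

$$
\log\big(\check R_k(\theta_i)\cdots\check R_{L-1}(\theta_i)\,\check R_{L-1}(\theta_i)\cdots\check R_k(\theta_i)\big).
$$

Put $n=2k-1$. A term of degree $n$ on $n+1$ sites is multilinear in $w_y,\dots,w_{y+n-1}$. Since distant $w$'s commute, it is a multiple of the stated commutator. The multiple is the coefficient of the word $w_yw_{y+1}\cdots w_{y+n-1}$.

Every non-empty increasing word of this form has coefficient 2 in the product, because only its last letter can come from the second half. Its coefficient in the logarithm is therefore that of $z^n$ in $\log\frac{1+z}{1-z}$, namely $2/n$. The identity $\sum_i\theta_i^{2k-2}/\prod_{j\ne i}(\theta_i^2-\theta_j^2)=1$ completes the proof. ∎

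## 3. Truncation of the Zamolodchikov algebra

### 3.1 Number of generators and bond dimension

Suppose that $\check R,K,\overline K$ are rational in a variable $X$, with either $X=u$ or $X=e^{\kappa u}$. By (2.3), $\Psi_L$ is then rational. Let $\mathcal P_d$ be the span of $1,X,\dots,X^{2d}$ in the first case, and of $X^{-d},\dots,X^d$ in the second.

An ansatz has *level $d$* if $A(u)$ is a combination of the functions in $\mathcal P_d$. It then has at most $N(2d+1)$ generators. If $\check R$ has a finite limit $T$ as $X\to\infty$, we define

$$
\sigma_n=\dim\{v\in\mathcal H^{\otimes n}:\ T_yv=v\ \text{ for }1\le y<n\},\qquad \sigma_0=1 .
$$

**Theorem 3.** *Consider a rational integrable process satisfying (U).*

*(a) An ansatz of level $d$ exists if and only if, for every $L$, there is an invariant function $Z_L$ with $Z_L(0)\neq0$ such that the entries of $Z_L\Psi_L$ lie in $\mathcal P_d^{\otimes L}$.*

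*(b) If an ansatz of level $d$ exists and $T$ exists, then*

$$
D_L\le\max_{k\le L}\ \sum_{n_0+\dots+n_{2d}=k}\sigma_{n_0}\cdots\sigma_{n_{2d}}.\tag{3.1}
$$

*If moreover $\sigma_n$ grows at most polynomially, the ansatz is efficient. Any stationary weight can then be computed with polynomially many arithmetic operations.*

*Proof.* (a) Necessity follows from Theorem 1(a). For sufficiency, repeat the proof of Theorem 1(b), taking as generators the coefficients of $A(u)$ in a basis of $\mathcal P_d$.

(b) Let $\mathcal A_k$ be the span of the words of length $k$ in these generators, modulo (1.3). The rank of $\mathcal S_L$ at the cut $k$ is at most $\dim\mathcal A_k$. The dual of $\mathcal A_k$ is the space of $\Phi\in\mathcal P_d^{\otimes k}\otimes\mathcal H^{\otimes k}$ that satisfy (1.5) for $0<i<k$.

Order the monomials lexicographically, and let $X^\mu v$ be the leading term of such a $\Phi\neq0$. Expanded for $|X_i|\gg|X_{i+1}|$, the matrix $c_i$ equals $T_i$ plus lexicographically lower terms. So all monomials of $\Phi(s_i\theta)$ are at most $X^\mu$, and the coefficient of $X^\mu$ is $T_iv$.

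On the other hand, $\Phi(s_i\theta)$ contains the term $X^{s_i\mu}v$. Hence $\mu_i\ge\mu_{i+1}$, and $T_iv=v$ in case of equality. Let $n_0,\dots,n_{2d}$ be the multiplicities of the possible exponents in $\mu$. Then $v$ lies in a space of dimension $\prod_j\sigma_{n_j}$. Summing over $\mu$ gives (3.1).

For the algorithm, let $\mathcal R$ be the space of quadratic relations. The space $\mathcal A_{k+1}$ is the quotient of $\mathcal A_k\otimes\mathcal A_1$ by the image of $\mathcal A_{k-1}\otimes\mathcal R$. Bases, and the matrices of right and left multiplication, are thus obtained recursively by linear algebra in polynomial dimension. It remains to find a linear form on $\mathcal A_L$ which satisfies the two GZ relations and takes the value 1 on $C^L$. Such a form exists by assumption, and it gives the stationary weights by Theorem 1(a). ∎

### 3.2 Examples

**ASEP model.** The ansatz (1.7) has level 1. With $X=1/x$ we have $T=1+w$, and $\sigma_n=n+1$.

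**Reaction-diffusion model.** The ansatz of [7, section 6] also has level 1. The limit $T$ is a symmetric stochastic matrix which mixes $00$ with $11$ and $01$ with $10$. A vector fixed by all $T_y$ depends only on the parity of the number of particles, so $\sigma_n=2$ for $n\geq1$.

The next section gives processes of level 1 for which $\sigma_n$ is exponential.

## 4. Integrable processes from cellular automata

### 4.1 The model

Give the particles of the ASEP colours in a finite set $\Sigma_1$, and the holes colours in a finite set $\Sigma_0$. Choose three stochastic kernels

$$
F:\Sigma_1\times\Sigma_0\to\Sigma_0\times\Sigma_1,\qquad G:\Sigma_0\to\Sigma_1,\qquad \overline G:\Sigma_1\to\Sigma_0 .
$$

They are arbitrary if $q=0$. If $q>0$, we require $F$ to be a bijection. The dynamics is as follows.

- A particle and a hole on its right are exchanged at rate 1, and their new colours are drawn from $F$.
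- A hole and a particle on its right are exchanged at rate $q$, and their new colours are given by $F^{-1}$.
- A hole at site 1 becomes a particle at rate $\alpha$, with colour drawn from $G$.
- A particle at site $L$ becomes a hole at rate $\beta$, with colour drawn from $\overline G$.

This process has $N=|\Sigma_0|+|\Sigma_1|$ states per site. Its occupation pattern $\tau\in\{0,1\}^L$ is an ordinary ASEP, whose stationary law we call $\psi$.

Start from the empty pattern and let one particle enter, cross the lattice and leave. This *sweep* acts on the hole colours by the stochastic matrix

$$
\Pi_L=\overline G_L\,F_{L-1,L}\cdots F_{12}\,G_1\qquad\text{on }\Sigma_0^L .
$$

**Theorem 4.** *(a) For every choice of $F,G,\overline G$, the coloured process is integrable, with $\check R,K,\overline K$ given by (1.6).*

*(b) Suppose that each $\Pi_L$ has a unique stationary law $\nu$. Then (U) holds and there is a ZF–GZ ansatz of level 1. The stationary state is $\sum_\tau\psi(\tau)\,\nu_\tau$, where $\nu_\tau$ is the law on the colourings of $\tau$ defined in (4.1). For the empty pattern, $\nu_\tau=\nu$.*

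*(c) For $q=0$, the transition matrix of any nearest-neighbour probabilistic cellular automaton on $L$ sites equals $\Pi_L$, for suitable $F,G,\overline G$ independent of $L$.*

### 4.2 The $R$ and $K$ matrices

We prove (a). The expansions at $u=0$ and the Markovian property are immediate.

Equation (1.1) involves three sites. The moves between their patterns are

$$
110\leftrightarrow101\leftrightarrow011,\qquad 100\leftrightarrow010\leftrightarrow001 .
$$

The two equations (1.2) involve two sites and one boundary. There the moves are, respectively,

$$
00\to10\leftrightarrow01\to11,\qquad 11\to10\leftrightarrow01\to00 .
$$

Each of these graphs is a path, and a backward step undoes the colour operator of the forward step. So all sequences of moves between two given patterns apply the same colour operator.

Now expand either side of (1.1) or (1.2) as a sum over sequences of moves. The block between two patterns is the corresponding scalar entry for the ASEP, multiplied by this common operator. The identities therefore follow from those for the ASEP. The same argument gives unitarity. ∎

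By Theorem 2, these processes also have local conserved charges. Like the TASEP, they do not satisfy crossing unitarity. Indeed $R^{t_2}$ annihilates $|a\rangle\otimes|a'\rangle$ for any two distinct particle colours.

### 4.3 Stationary state

We prove (b). Describe a pattern by heights $h=(h_0,\dots,h_L)\in\mathbb Z^{L+1}$ with $h_{j-1}-h_j=\tau_j$. Here $h_y$ counts the particles that have crossed bond $y$. A *forward move* (an entry, a right jump or an exit) raises one $h_y$ by 1. It is allowed exactly at the local minima of $y\mapsto2h_y+y$.

If $h\le h'$, there is a sequence of forward moves from $h$ to $h'$. Indeed, among the $y$ with $h_y<h'_y$, one that minimises $2h_y+y$ is a local minimum.

Two forward moves that are allowed at the same time act on disjoint sites, and hence commute. By induction on the length of the sequence, the product $U(h\to h')$ of the colour operators does not depend on the sequence. For constant heights, $U(n\to n+1)=\Pi_L$. Thus

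$$
\nu_\tau=U(n\to h)\,\nu\tag{4.1}
$$

depends neither on the heights $h$ representing $\tau$ nor on the constant $n\le h_L$.

The colour operator of a forward move $\tau\to\tau'$ sends $\nu_\tau$ to $\nu_{\tau'}$. The same holds for a backward jump, since $F$ is then invertible. Hence the linear map $|\tau\rangle\mapsto\nu_\tau$ intertwines the operators $w_y,B_1,\overline B_L$ of the ASEP with the coloured ones. It therefore intertwines the matrices (1.6). It sends $\psi$ to a stationary state, and the vectors $\Phi_L$ built from (1.7) to solutions of (1.5) with entries in $\mathcal P_1^{\otimes L}$.

For uniqueness, start at $h=0$. The heights stay non-negative, because $h_L$ never decreases. By induction on the moves, forward or backward, the colour operator applied when the heights reach $h$ is $U(0\to h)$. At successive returns to the empty pattern, the colours thus follow a kernel $\sum_{n\geq1}p_n\Pi_L^n$ with $p_1>0$. This kernel has the same closed classes as $\Pi_L$, and the empty pattern can be reached from every configuration. This proves (U). Theorem 3(a) then gives the ansatz of level 1. ∎

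Formula (4.1) has a simple reading. Run a stationary sequence of sweeps, and number the particles in order of entry. A hole at site $j$ has the colour of site $j$ after sweep $h_j$. A particle at site $j$ has number $h_j+1$, and has the colour that it carries at $j$ during its own sweep.

### 4.4 Cellular automata

We prove (c). The automaton has an alphabet $\Sigma$. It updates all cells independently, with law $p(\cdot\,|\,b_{j-1},b_j,b_{j+1})$, where $b_0=b_{L+1}=\#$ is a boundary symbol. Take $\Sigma_0=\Sigma$ and $\Sigma_1=(\Sigma\cup\{\#\})\times\Sigma$, and define:

- $G(b)=(\#,b)$;
- $F\big((l,m),r\big)=\big(b',(m,r)\big)$, with $b'$ drawn from $p(\cdot\,|\,l,m,r)$;
- $\overline G(l,m)=b'$, with $b'$ drawn from $p(\cdot\,|\,l,m,\#)$.

During a sweep, the particle at site $j$ carries the old values $(b_{j-1},b_j)$. As it leaves, it reads $b_{j+1}$ and writes the new value of cell $j$. One sweep is therefore one step of the automaton. ∎

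## 5. Examples: integrable processes with no efficient solution

**Theorem 5.** *All processes below are integrable, satisfy (U), and have a ZF–GZ ansatz of level 1.*

*(a) For every $q\in[0,1)$, there is an irreducible process with $N=10$ such that*

$$
\liminf_{L\to\infty}\ \inf_{X:\ D(X)\le2^{L/11}}\ \sum_{\mathcal C}\big|\mathcal S_L(\mathcal C)-X(\mathcal C)\big|\ \ge\ 1 .
$$

*(b) There is a fixed process for which it is PSPACE-hard to decide whether a given configuration has non-zero stationary weight.*

*(c) From any Turing machine one can compute the rates of a process with the following property. If the machine never halts, then $D_L=O(L^4)$. If it halts, then $D_L\ge2^{\lfloor L/2\rfloor}$ for all large $L$. In particular, the existence of an efficient ansatz is undecidable for integrable processes.*

Part (a) says that, asymptotically, no matrix product of size $2^{L/11}$ approximates the stationary state better than the zero vector does. Throughout we take $\alpha=\beta=(1-q)/2$, so that $\psi$ is uniform.

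### 5.1 Exponential bond dimension

**The model.** A particle carries three bits $(a,s,s')$, and a hole carries one bit $t$. The scattering is the bijection

$$
F\big((a,s,s'),\,t\big)=\big(s',\,(a,t,s)\big).
$$

An entering particle has $a$ and $s'$ uniform and independent. Its bit $s$ equals $a$, except that it is flipped with probability $\varepsilon=1/50$. A hole created at site $L$ has a uniform bit. Both boundaries discard the old colour.

The bit $a_n$ of particle $n$ travels with that particle. A bit carried across bond $y-1$ in the register $s$ moves to the register $s'$ and is left in the hole at site $y$. The next particle picks it up and carries it across bond $y$. So the bit $s_n$ created with particle $n$ crosses bond $y$ with particle $n+y-1$.

After $L$ sweeps every initial bit has been discarded. The registers then hold distinct new bits, whose joint law has full support. So $\Pi_L$ has a unique stationary law, and every $\nu_\tau$ has full support. The process is irreducible.

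**Pairs across the cut.** Cut at $k=\lfloor L/2\rfloor$. The bit $a_n$ lies in the right half and $s_n$ in the left half whenever

$$
\max(h_L,\ h_k-k+1)<n\le h_k .
$$

This gives $\min\big(k-1,\sum_{j>k}\tau_j\big)$ independent pairs, in registers determined by $\tau$. For a fraction $1-o(1)$ of the patterns, there are at least $m=\lfloor L/5\rfloor$ of them.

Fix such a pattern, and sum over all registers except those of $m$ pairs. This increases neither the rank nor the $\ell^1$ distance. The block of $\mathcal S_L$ becomes $2^{-L}Y$, where

$$
Y(s,a)=2^{-m}\varepsilon^{|a-s|}(1-\varepsilon)^{m-|a-s|},\qquad s,a\in\{0,1\}^m,
$$

and $|a-s|$ is the Hamming distance. After summing over the patterns, (a) follows from the bound

$$
\|Y-X\|_1\ge1-2^{-m/2}\operatorname{rank}X-o(1),\tag{5.1}
$$

where $o(1)$ does not depend on the matrix $X$.

**Proof of (5.1).** The binary entropy of $4\varepsilon=0.08$ is less than $1/2$. By the Gilbert–Varshamov bound [20], for large $m$ there is a linear code $\mathcal E\subset\{0,1\}^m$ with $|\mathcal E|\ge2^{m/2}$ and minimal distance greater than $4\varepsilon m$.

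Fix a coset $v$ of $\mathcal E$, and keep only the rows that belong to it. For each word of the coset, add up the columns within distance $2\varepsilon m$ of that word. These balls are disjoint. We obtain square matrices $Y_v$ and $X_v$ of size $|\mathcal E|$, with

$$
\sum_v\|Y_v-X_v\|_1\le\|Y-X\|_1 .
$$

Let $\delta=o(1)$ be the probability of more than $2\varepsilon m$ flips. Then $\|Y_v-2^{-m}I\|_1\le2\delta\,2^{-m}|\mathcal E|$.

The matrix $2^{-m}I-X_v$ acts as $2^{-m}$ on the kernel of $X_v$. Its trace norm is therefore at least $2^{-m}(|\mathcal E|-\operatorname{rank}X)$. The entrywise $\ell^1$ norm dominates the trace norm. Summing over the $2^m/|\mathcal E|$ cosets gives (5.1). ∎

### 5.2 Hardness of the weights

From now on $q=0$. A Turing machine on a tape of $L$ cells with marked ends is a nearest-neighbour automaton, if the state of the head is stored in the cell it scans. We extend the rule arbitrarily to illegal words. Let $\Pi^{\rm aut}$ be its transition matrix, realised as in section 4.4.

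**Resets.** We add two particle colours $r_1$ and $r$. With probability $1/2$, an entering particle takes the colour $r_1$ instead of $(\#,b)$. Such a particle ignores the holes that it meets and writes an initial configuration of the machine, cell by cell. It has colour $r_1$ while writing the first cell and $r$ afterwards. The last cell is written by $\overline G$. If $\nu_0$ is the law of the word written, the unique stationary law of $\Pi_L$ is

$$
\nu=\sum_{n\ge0}2^{-n-1}\,(\Pi^{\rm aut})^n\nu_0 .\tag{5.2}
$$

**Proof of (b).** Some PSPACE-complete language, for instance that of true quantified Boolean formulas, is accepted by a deterministic machine in linear space [21]. After enlarging the alphabet, we may assume that the machine uses only the $L$ cells of its binary input $z$ and keeps a read-only copy of $z$. We may also assume that, on acceptance, it clears its work track, returns to cell 1 and idles. Call this final word $\operatorname{acc}(z)$.

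Let the reset write a uniformly random input. By (5.2), $\nu(\operatorname{acc}(z))>0$ if and only if $z$ is accepted. By Theorem 4(b), the configuration with no particles and hole colours $\operatorname{acc}(z)$ has stationary weight $2^{-L}\nu(\operatorname{acc}(z))$. ∎

### 5.3 Undecidability

Given a Turing machine $\mathcal T$, we build the following machine on $L$ cells, which the reset starts from a blank tape. It simulates $\mathcal T$ and marks one more cell after each simulated step. When it runs out of cells, it idles. If $\mathcal T$ halts before that, the machine uses coin tosses to write a uniformly random binary palindrome of length $L$. It then clears everything else and idles at cell 1 in a special state. A coin toss changes only the scanned cell, so this is a probabilistic automaton.

**The halting case.** For large $L$, restrict $\mathcal S_L$ to the empty pattern and to final words in the special state. By (5.2), such a word has positive weight exactly when it is a palindrome. At the middle cut we obtain a diagonal submatrix of size $2^{\lfloor L/2\rfloor}$ with positive diagonal entries.

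**The non-halting case.** No coin is tossed, and the machine idles after $n_L=O(L^2)$ steps. Let $a_n$ be the number of sweeps since the last reset, as of sweep $n$, capped at $n_L$. Thus $a_n=0$ when sweep $n$ is a reset. The sequence $(a_n)$ is a stationary Markov chain with $n_L+1$ states. The hole colours after sweep $n$ are a function of $a_n$.

By the description following (4.1), the colour at site $j$ is determined by $j$, $\tau_j$ and the pair $(a_{h_j},a_{h_j+1})$. Sites to the right of a cut $k$ involve only indices at most $h_k+1$. Sites to its left involve only indices at least $h_k$.

The occupation variables are independent of each other and of the chain. By the Markov property and stationarity, the two halves are therefore independent given $(a_{h_k},a_{h_k+1})$. Hence $D_L\le(n_L+1)^2=O(L^4)$. ∎

## 6. Conclusion

The algebraic part of the programme of [7] holds in general. Every integrable process with a unique stationary state has a ZF–GZ ansatz, and every integrable process has local conserved charges, with or without crossing.

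Efficiency is a separate property. It follows from a finite truncation together with polynomial growth of $\sigma_n$. The growth condition cannot be dropped: an ansatz of level 1 can contain the stationary state of an arbitrary cellular automaton. By Theorem 5(c), no computable test on the rates can single out the integrable processes that have an efficient ansatz.

Two questions remain open. We do not know whether every rational integrable process admits an ansatz of finite level. Theorem 3(a) reduces this to a bound, uniform in $L$, on the degrees of the numerator and denominator of $\Psi_L$. Also, the $R$-matrices of section 4 lack crossing unitarity, and we do not know whether crossing forces the ansatz to be efficient.
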